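\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Removing the Weights from Logarithmic Resolution along a Valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, along a real valuation, logarithmic weighted blow-ups can be replaced by ordinary blow-ups with regular centers, at the cost of at most one tame cyclic cover. Any ideal that the former monomialize, and any subscheme that they uniformize, is treated in the same way by the latter. No cover is needed when two boundary components have incommensurable values. The result holds for every regular local ring, in any dimension and any characteristic, including mixed characteristic, and the weights may be divisible by the residue characteristic.
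\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main theorem}

Let $R$ be a regular local ring, and let $\nu\colon R\to\RR_{\ge0}\cup\{\infty\}$ be a valuation which is positive exactly on the maximal ideal. We allow the prime ideal $P=\nu^{-1}(\infty)$ to be non-zero, so that $\nu$ is a real valuation on the subscheme $V(P)$. Let $D=V(u_1\cdots u_s)$, with $s\ge1$, be a simple normal crossings divisor such that every $\nu(u_i)$ is finite.

Consider a sequence of stack-theoretic weighted blow-ups
\[
Y'=Y_r\to\dots\to Y_1\to Y_0=\Spec R ,
\]
each performed near the center of $\nu$, and none of whose centers contains the generic point of $V(P)$. Each $Y_j$ carries a simple normal crossings \emph{boundary}, which contains the preimage of the previous boundary and the new exceptional divisor. The boundary of $Y_0$ contains $D$. We call the sequence \emph{logarithmic} if every center has the form $(z_1^{1/w_1},\dots,z_k^{1/w_k})$, where the $z_i$ belong to a regular system of parameters that includes equations for all the boundary components. The local description that we use is given in (\ref{def:weighted}). The positive integers $w_i$ are unrestricted, so $Y'$ may have stabilizers $\mu_p$ in residue characteristic $p$.

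\begin{theorem}\label{main}
Let $Y'\to\Spec R$ be a logarithmic sequence of weighted blow-ups along $\nu$. Define $R^+$ in either of the following ways.
\begin{enumerate}
\item[(a)] If some ratio $\nu(u_i)/\nu(u_j)$ is irrational, put $R^+=R$.
\item[(b)] In general, put $R^+=R[u_1^{1/\ell}]$, where $\ell$ is any sufficiently large prime, and extend $\nu$ to $R^+$ in any way.
\end{enumerate}
Then there is a finite or infinite sequence $R^+=R_0\subset R_1\subset\cdots$ of ordinary local blow-ups along $\nu$, whose centers are regular of codimension two and have simple normal crossings with the boundary, such that:
\begin{enumerate}
\item[(i)] $\bigcup_jR_j$ contains the local ring of the coarse space of $Y'$ at the center of $\nu$.
\item[(ii)] If an ideal $I\subset R$ is generated on $Y'$ by a boundary monomial, then so is $IR_j$ for large $j$.
\item[(iii)] If the proper transform of $V(P)$ in $Y'$ is regular and transversal to the boundary, then for large $j$ so is the subscheme $\{\nu=\infty\}$ of $\Spec R_j$.
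\end{enumerate}
\end{theorem}

\subsection{Recovering statements of Hironaka's type}

An ordinary blow-up is a weighted blow-up whose weights are all $1$. Thus (\ref{main}) has the following immediate consequence.

\begin{corollary}\label{cor}
Suppose that two components of $D$ have incommensurable values. An ideal of $R$ can be monomialized along $\nu$ by a logarithmic sequence of weighted blow-ups if and only if it can be monomialized by a logarithmic sequence of ordinary blow-ups. The same equivalence holds for embedded local uniformization of $V(P)$. \qed
\end{corollary}

One would like to know whether weighted blow-ups can achieve something in positive or mixed characteristic that Hironaka's blow-ups cannot. By (\ref{main}), along a real valuation and up to a tame cover, they cannot. In the other direction, any logarithmic weighted algorithm found in those characteristics will give local statements of Hironaka's type, with no further analysis of its invariant.

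This falls short of the global comparison, which we do not know how to prove. We also do not know whether the cover in (b) can be omitted. The theorem does not construct the weighted sequence, so it does not prove local uniformization. Our centers lie in the boundary, but they need not lie in $V(I)$.

\subsection{Earlier work, and the method}

Weighted resolution in characteristic zero is due to Abramovich--Temkin--W{\l}odarczyk \cite{ATW} and McQuillan \cite{McQ}. Quek \cite{Que} made it logarithmic by recording the exceptional divisors in a logarithmic structure. We use the variant with regular ambient stacks, and its presentation by graded rings, from W{\l}odarczyk \cite{Wlo}. See \cite{AT26} for a discussion of weighted algorithms in positive characteristic. Principalization by regular blow-ups holds in every characteristic in dimension at most three \cite{CPS}. Perry and Schreieder \cite{PS} sketch a proof that projective resolutions exist when the characteristic is large compared with the dimension.

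The usual way back from stacks to schemes is destackification \cite{Ber,BR}, which is how \cite{Que} recovers Hironaka's Main Theorem I. It leaves two difficulties:
\begin{quote}
$(\ast)$ applied at the end, it gives a regular scheme, but no factorization into blow-ups with regular centers;

$(\dagger)$ applied after each step, it can make the later centers singular (see \S\ref{sec:example}).
\end{quote}
Our remedy has two parts.
\begin{enumerate}
\item[(I)] After toroidal blow-ups, every character of the stabilizer is carried by a boundary monomial of very small value. Dividing a coordinate by such a monomial makes it invariant.
\item[(II)] We divide \emph{all} the non-boundary coordinates, including those which are already invariant, by monomials whose values are within a factor of two of each other. The resulting ring does not depend on the coordinates (\ref{lem:change}). Hence it is compatible with the next center, whatever that center is.
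\end{enumerate}
Part (I) is a valuative form of torification \cite{AT17}, and rests on Zariski's use of Perron transforms \cite{Zar}. Parameters of very small value also play a role in Karu's local strong factorization \cite{Kar}. The logarithmic hypothesis guarantees that the monomials in (I) remain monomials throughout the sequence.

\section{Charts}

\subsection{Graded local rings}

Put $K=R_P$. The valuation extends to $K$, and the units of $K$ are its elements of finite value. Let $\Lambda$ be a free abelian group of finite rank with a homomorphism $\lambda\colon\Lambda\to\RR$. On homogeneous elements of $K[\Lambda]=\bigoplus_\chi K\cdot T^\chi$ we set $\nu(fT^\chi)=\nu(f)+\lambda(\chi)$.

Let $A\subset K[\Lambda]$ be a graded subring whose homogeneous elements have non-negative value. We write $A_0$ for its part of degree zero, $A_\nu$ for its localization at the homogeneous elements of value $0$, and $\fm_A$ for the prime ideal generated by the homogeneous elements of positive value.

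If $A=A_\nu$, every non-zero homogeneous element of $A/\fm_A$ is invertible, and we call $A/\fm_A$ the \emph{graded residue field}. In that case a graded $A$-module vanishes if its localization at $\fm_A$ does. Statements about homogeneous generators and homogeneous regular sequences can therefore be checked in the local ring at $\fm_A$.

\begin{definition}[Charts]
A \emph{chart} is a noetherian graded ring $S=S_\nu$ with $R\subset S\subset K[\Lambda]$, such that $S_{\fm_S}$ is regular, together with a homogeneous regular system of parameters. These are divided into \emph{boundary parameters} $u_1,\dots,u_s$, which have finite value, and \emph{ordinary parameters} $x_1,\dots,x_n$.

The group $M(S)$ of \emph{monomials} is generated by the $u_i$ and the homogeneous units. We require that $\deg\colon M(S)\to\Lambda$ be surjective, and that the group $\Lambda^\times$ of degrees of homogeneous units have finite index in $\Lambda$. The chart is \emph{reduced} if the $\nu(u_i)$ are linearly independent over $\QQ$.
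\end{definition}

A chart presents the stack $[\Spec S/\Spec\ZZ[\Lambda]]$. Its coarse space is $\Spec S_0$, and its stabilizer at the center of $\nu$ is dual to $\Lambda/\Lambda^\times$. The pair $(R,D)$ gives a chart with $\Lambda=0$.

\begin{definition}[Weighted blow-ups along $\nu$]\label{def:weighted}
Let $z_1,\dots,z_k$ be some of the parameters of a chart $S$, let $w_1,\dots,w_k$ be positive integers, and assume that $\gamma=\min_i\nu(z_i)/w_i$ is finite. Replace $\Lambda$ by $\Lambda\oplus\ZZ e$, with $\lambda(e)=\gamma$, and put $\sigma=T^e$. The \emph{weighted blow-up} of $S$ is
\[
S'=S[\sigma,\ z_1/\sigma^{w_1},\dots,z_k/\sigma^{w_k}]_\nu .
\]
Before localizing, the quotient by $\sigma$ is a polynomial ring over $S/(z_1,\dots,z_k)$. Hence $\sigma$, the non-units among the $z_i/\sigma^{w_i}$, and the remaining parameters of $S$ extend to a homogeneous regular system of parameters of $S'$. The new boundary parameters are $\sigma$ and the non-unit transforms of the old ones. Some $z_i/\sigma^{w_i}$ is a unit, so $S'$ is a chart.

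A \emph{logarithmic sequence} is a finite sequence of such operations, starting from $(R,D)$. Before each operation we may choose new ordinary parameters, and we may enlarge the boundary by ordinary parameters of finite value.
\end{definition}

This is the extended Rees algebra presentation of a weighted blow-up \cite{Wlo}, localized at the center of $\nu$.

We also need the \emph{ordinary blow-up} $S[z/z']_\nu$ of two parameters, where $z'$ is a boundary parameter and $\nu(z)\ge\nu(z')$. Here $\Lambda$ is unchanged. If $\nu(z)>\nu(z')$, then $z/z'$ replaces $z$ as a parameter of the same kind, and the graded residue field stays the same. If $\nu(z)=\nu(z')$, then $z/z'$ is a unit, and we complete the parameters other than $z$ to a homogeneous regular system by adding ordinary parameters. When $z$ and $z'$ are both boundary parameters we speak of a \emph{boundary blow-up}.

\subsection{Perron transforms}

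The next lemma is classical.

\begin{lemma}\label{lem:perron}
Let $S$ be a chart.
\begin{enumerate}
\item[(i)] Any finite set of monomials of non-negative value lies in an iterated boundary blow-up of $S$.
\item[(ii)] Some iterated boundary blow-up of $S$ is reduced.
\item[(iii)] Given finitely many positive elements of a finitely generated subgroup of $\RR$, the subgroup has a basis of positive numbers in which they have non-negative coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat one monomial $u^a$. Suppose that $a$ has a negative entry. As $\nu(u^a)\ge0$, it also has a positive one. Choose a maximal entry $a_i$ and a minimal entry $a_j$, and blow up $u_i,u_j$. One of these two entries is replaced by $a_i+a_j$, which lies strictly between them, and the other is kept or deleted. Hence either $\max a-\min a$ decreases, or it stays the same and the number of extreme entries decreases. The process must therefore end with no negative entry. The same subtraction algorithm, applied to any basis of positive numbers, proves (iii).

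For (ii), suppose that $\nu(u^a)=0$ with $a\ne0$. By (i) we can make $u^a$ a unit. As long as the number of boundary parameters is constant, $a$ is transformed by invertible matrices, so $u^a$ is not a unit. That number therefore drops, and we conclude by induction.
\end{proof}

\section{Frames}

It is convenient to perform all the boundary blow-ups at once. For a group $M$ of monomials, let $M^{\ge0}$ and $M^{>0}$ be the sets of its elements of non-negative and of positive value, and let $M_0$ be its subgroup of degree zero.

\begin{definition}[Frames]
The \emph{frame} of a chart $S$ is the graded ring
\[
A=\Fr(S)=S[M(S)^{\ge0}]_\nu,
\]
together with the group $M=M(A)$ generated by $M(S)$ and the homogeneous units of $A$. We call $S$ a \emph{model} of $A$, and we put $\overline A=A/M^{>0}A$.
\end{definition}

In a frame, one monomial divides another exactly when its value is not larger. A boundary blow-up of a model is again a model. By (\ref{lem:perron}), and because the group of monomials modulo units is countable, $A$ is the union of a sequence of boundary blow-ups starting from any given model. We may take these to be eventually reduced.

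A boundary blow-up of a reduced chart $S$ is reduced and does not change $S/(u_1,\dots,u_s)$. It follows that
\[
\overline A=S/(u_1,\dots,u_s)\qquad\text{for every reduced model }S .
\]
By a \emph{system} for $A$ we mean homogeneous elements $x=(x_1,\dots,x_n)$ of $A$ whose images form a regular system of parameters of $\overline A$. Any system can serve as the ordinary parameters of every sufficiently large reduced model. Conversely, the ordinary parameters of any model are part of a system.

\subsection{Three operations}

Let $A$ be a frame with monomials $M$ and system $x$. We consider the following rings.
\begin{itemize}
\item[(D)] \emph{Division}: $A[x_1/m]_\nu$, where $m\in M$ and $0\le\nu(m)<\nu(x_1)$.
\item[(E)] \emph{Enlargement}: $A[(Mx_1^{\ZZ})^{\ge0}]_\nu$, where $\nu(x_1)<\infty$.
\item[(R)] \emph{Root}: $A^\tau=A[(M\tau^{\ZZ})^{\ge0}]_\nu$, where $\Lambda$ is replaced by $\Lambda\oplus\ZZ e$, $\tau=T^e$, and $\nu(\tau)\in\QQ\cdot\nu(M)$.
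\end{itemize}
The new monomials are generated by the homogeneous units and by $M$, $Mx_1^\ZZ$ or $M\tau^\ZZ$ respectively.

\begin{lemma}\label{lem:DE}
The operations \textup{(D)} and \textup{(E)} produce frames. Starting from any model of $A$, one reaches a model of the new frame by ordinary blow-ups, changes of ordinary parameters and enlargements of the boundary. After \textup{(D)}, the graded residue field is unchanged and $(x_1/m,x_2,\dots,x_n)$ is a system. After \textup{(E)}, the elements $x_2,\dots,x_n$ are part of a system.
\end{lemma}

\begin{proof}
By boundary blow-ups, pass to a reduced model $S$ with ordinary parameters $x$. For (E), declare $x_1$ to be a boundary parameter. For (D), we may assume that $m$ is a unit times $u^a$ with all $a_i\ge0$. For each $i$, blow up $u_i$ together with the current transform of $x_1$, and do this $a_i$ times. Since $\nu(x_1)>\nu(m)$, the result is the reduced chart $S[x_1/m]_\nu$ with the stated parameters.
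\end{proof}

The next lemma covers both (R) and the cover in (\ref{main}(b)).

\begin{lemma}\label{lem:root}
Let $\tau$ be as in \textup{(R)}. Alternatively, let $\tau=u_1^{1/\ell}\in R^+$ be as in \textup{(\ref{main}(b))}, and assume that $\tau^\ell\in M$ and $\nu(\tau)\notin\nu(M)$. Then $A^\tau=A[(M\tau^\ZZ)^{\ge0}]_\nu$ is a frame, and every system for $A$ is a system for $A^\tau$.
\end{lemma}

In the second case $K$ is replaced by the localization $K^+$ of $R^+$ at $\{\nu=\infty\}$.

\begin{proof}
Let $d$ be the order of $\nu(\tau)$ modulo $\nu(M)$. Take a reduced model $S$ whose ordinary parameters are the given system $x$, and denote its boundary parameters by $b_1,\dots,b_s$.

In the first case, choose $m\in M(S)$ of value $d\nu(\tau)$, and let $S_1$ be the Laurent polynomial ring $S[(\tau^d/m)^{\pm1}]$. In the second case $d=\ell$; we arrange that $\tau^\ell\in M(S)$, and put $S_1=S$. In both cases $(b,x)$ is a regular system of parameters of $S_1$, and the elements of $M(S)\tau^\ZZ$ of value $0$ are units of $S_1$.

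By (\ref{lem:perron}(iii)) there are $b_1',\dots,b_s'\in M(S)\tau^\ZZ$ whose values form a positive basis of $\nu(M)+\ZZ\nu(\tau)$, and such that every $b_i$ is a unit times a product of the $b_j'$. Put $S'=S_1[b_1',\dots,b_s']_\nu$. Then $\fm_{S'}$ is generated by $(b',x)$, and $S'$ has the same graded residue field as $S_1$. Each $b_j'$ is algebraic over $S_1$. The dimension formula over a regular local ring \cite[Theorem 15.6]{Mat} shows that $\fm_{S'}$ has height $s+n$. Hence $S'$ is a reduced chart with parameters $(b',x)$, and its frame is $A^\tau$.
\end{proof}

\begin{lemma}\label{lem:decompose}
If $S'$ is a weighted blow-up of $S$, then $\Fr(S')$ is obtained from $\Fr(S)$ by finitely many operations \textup{(D)}, \textup{(E)} and \textup{(R)}.
\end{lemma}

\begin{proof}
We use the notation of (\ref{def:weighted}). First apply (E) to each ordinary $z_i$ with $\nu(z_i)=w_i\gamma$. Now $\gamma$ is a rational multiple of the value of a monomial, so we may apply (R) with $\tau=\sigma$. Finally apply (D) to divide each remaining ordinary $z_i$ by $\sigma^{w_i}$. By (\ref{lem:DE}) and (\ref{lem:root}), each $z_i$ belongs to a system when it is used.

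Let $G$ be the group generated by $M(S)$, by $\sigma$, and by the $z_i$ with $\nu(z_i)=w_i\gamma$. Both the resulting ring and $\Fr(S')$ equal
\[
S[G^{\ge0},\ z_1/\sigma^{w_1},\dots,z_k/\sigma^{w_k}]_\nu .
\]
In both, the monomials are generated by $G$ and the homogeneous units.
\end{proof}

\section{Descent to degree zero}

\begin{definition}
A frame with $\Lambda=0$ is \emph{accessible} if it has a model obtained from $R^+$ by finitely many ordinary blow-ups, changes of ordinary parameters and enlargements of the boundary. A frame $C$ is \emph{good} if it has a system of elements of degree zero, and $C_0$, with the group $M(C)_0$, is an accessible frame.
\end{definition}

By (\ref{lem:DE}), the operations (D) and (E) preserve accessibility.

\begin{lemma}\label{lem:split}
Let $C$ be a good frame with monomials $M$, and let $y$ be a system of degree zero. Then every homogeneous element of $C$ has the form $cm$ with $c\in C_0$ and $m\in M^{\ge0}$. Moreover, $y$ is a system for $C_0$.
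\end{lemma}

\begin{proof}
The first claim is clear for elements whose degree lies in $\Lambda^\times$. Each $\overline C/(y)^k$ is concentrated in degrees in $\Lambda^\times$, and hence so is $\overline C$, by Krull's intersection theorem. A homogeneous element $f$ with $\deg f\notin\Lambda^\times$ is therefore divisible by a monomial of positive value.

Suppose that $\nu(M_0)$ is dense in $\RR$. Then there are monomials of degree $\deg f$ with arbitrarily small positive value, and one of them divides $f$.

Otherwise $\nu(M)$ is cyclic, because $\nu(M)/\nu(M_0)\simeq\Lambda/\Lambda^\times$ is finite. Let $m_1$ be a monomial of least positive value. Its degree generates $\Lambda/\Lambda^\times$. We can keep dividing $f$ by $m_1$ until the degree lies in $\Lambda^\times$. This proves the first claim.

It follows that $(M^{>0}C)_0=M_0^{>0}C_0$, and so $\overline{C_0}=(\overline C)_0$. The sequence $y$ is regular on $\overline C$, and hence on this direct summand. It also generates the maximal ideal of $(\overline C)_0$. Thus it is a system for $C_0$.
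\end{proof}

\begin{lemma}\label{lem:descent}
Let $C$, $M$ and $y$ be as in \textup{(\ref{lem:split})}. Each of the following operations produces a good frame $C'$:
\begin{enumerate}
\item[(i)] division of $y_1$ by a monomial of degree zero;
\item[(ii)] enlargement by $y_1$;
\item[(iii)] a root \textup{(R)}.
\end{enumerate}
In case \textup{(ii)}, every member of every system for $C'$ is a unit times an element of degree zero.
\end{lemma}

\begin{proof}
In cases (i) and (ii), (\ref{lem:split}) allows us to apply the same operation to $C_0$. This gives an accessible frame $B'$. Put $G=M$ in case (i) and $G=My_1^\ZZ$ in case (ii), and let $F=B'[G^{\ge0}]\subset C'$.

Since $G_0^{\ge0}\subset B'$, every homogeneous element of $F$ has the form $bm$ with $b\in B'$ and $m\in G^{\ge0}$. Indeed, in a sum of such terms of the same degree, one factors out a monomial of least value. If $bm$ has value $0$, then $b$ and $m$ are both units of $F$. Thus $F=F_\nu$. By (\ref{lem:split}), $F$ contains $C$, and it also contains the elements adjoined in the operation. So $F=C'$.

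This description gives $C_0'=B'$ and $M(C')_0=G_0\cdot(B')^\times=M(B')$. A member of a system is not divisible by a monomial of positive value, so it is a unit times an element of $B'$. In particular $C'$ has a system of degree zero.

In case (iii), every homogeneous element of $C[(M\tau^\ZZ)^{\ge0}]$ has the form $cm\tau^j$, with $c\in C$, $m\in M$ and $\nu(m\tau^j)\ge0$. As before, no localization is needed. The exponent $j$ is determined by the degree. Hence $C_0'=C_0$ and $M(C')_0=M_0$. The elements $y$ remain a system by (\ref{lem:root}).
\end{proof}

\section{Contractions}

\begin{definition}[Contractions]
Let $A$ be a frame with system $x$. A \emph{contraction} of $(A,x)$ is a frame
\[
A[x/m]_\nu=A[x_1/m_1,\dots,x_n/m_n]_\nu ,
\]
where the $m_i$ are monomials with $\deg m_i=\deg x_i$ and $0\le\nu(m_i)<\nu(x_i)$. It has \emph{size less than $\eta$} if $\nu(m_i)<\eta$ for all $i$.

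We say that $A$ is \emph{$\delta$-fine} if every open interval of length $\delta$ meets $\nu(M(A)_0)$.
\end{definition}

The $x_i/m_i$ form a system of degree zero for the contraction. In a $\delta$-fine frame, every open interval of length $\delta$ contains the value of a monomial of any prescribed degree. All three operations preserve $\delta$-fineness.

\subsection{Independence of the parameters}

Let $x$ and $x'$ be two systems for $A$. Write
\begin{equation}\label{eq:change}
x_j'=\sum_ia_{ji}x_i+b_j,\qquad x_i=\sum_ja_{ij}'x_j'+b_i' ,
\end{equation}
with homogeneous coefficients and with $b_j,b_i'\in M^{>0}A$. We have $\fm_A=(x)+M^{>0}A=(x')+M^{>0}A$. So there is a single $q\in M^{>0}$ that divides all the $b_j$ and $b_i'$, and such that the non-units among the $a_{ji}$ lie in $(x,q)$ and the non-units among the $a_{ij}'$ lie in $(x',q)$. We call $q$ a \emph{margin} for the change of system.

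\begin{lemma}\label{lem:change}
Suppose that $A$ is $\eta$-fine, and that $2\eta$ is smaller than $\nu(q)$ and than all the $\nu(x_i)$ and $\nu(x_j')$. If $(A,x)$ has a good contraction of size less than $\eta$, then $(A,x')$ has a good contraction of size less than $2\eta$.
\end{lemma}

\begin{proof}
For each class in $\Lambda/\Lambda^\times$, choose a monomial with degree in that class and value in $(\eta,2\eta)$. Multiplying these by units, we obtain monomials $m_i$ and $m_j'$ of the same degrees as $x_i$ and $x_j'$. Their values lie in $(\eta,2\eta)$, and are equal whenever their degrees are congruent modulo $\Lambda^\times$.

The contraction $A[x/m]_\nu$ arises from the given good one by divisions by monomials of degree zero. It is therefore good, by (\ref{lem:descent}(i)). It remains to show that $A[x/m]=A[x'/m']$.

By \eqref{eq:change},
\[
\frac{x_j'}{m_j'}=\sum_i\frac{a_{ji}m_i}{m_j'}\cdot\frac{x_i}{m_i}+\frac{b_j}{m_j'} .
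\]
The last term lies in $A$, because $\nu(q)>2\eta$. If $a_{ji}$ is a unit, then $x_i$ and $x_j'$ have congruent degrees, so $m_i/m_j'$ is a unit of $A$.

Suppose that $a_{ji}$ is not a unit. Then $a_{ji}\in(x,q)$, so in $A[x/m]$ it is divisible by the monomial $m_*$ of least value among $m_1,\dots,m_n$. Since
\[
\nu(m_*m_i)>2\eta>\nu(m_j'),
\]
the coefficient $a_{ji}m_i/m_j'$ lies in $A[x/m]$. Thus $A[x'/m']\subset A[x/m]$, and the reverse inclusion follows by symmetry.
\end{proof}

\subsection{Following a sequence of operations}

A \emph{path} is a sequence of frames with systems, $(A^{(j)},x^{(j)})$ for $0\le j\le N$, in which each step is a change of system or one of (D), (E), (R). After an operation, the new system is one provided by (\ref{lem:DE}) or (\ref{lem:root}). We omit divisions by units, which are changes of system.

A \emph{lower bound} for the path is a number $c>0$ which does not exceed the value of any member of any $x^{(j)}$, of any monomial used in a division, or of a chosen margin for any change of system. Every path has a lower bound.

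\begin{proposition}\label{prop:path}
Consider a path of length $N$ with lower bound $c$. Suppose that $A^{(0)}$ is accessible and $\delta$-fine, where $2^N\delta<c$. Then each $(A^{(j)},x^{(j)})$ has a good contraction of size less than $2^j\delta$.
\end{proposition}

\begin{proof}
For $j=0$, take all $m_i=1$. For the induction step, write $(A,x)$ and $(A',x')$ for the $j$th and $(j+1)$st terms, and put $\eta=2^j\delta$. Thus $2\eta<c$. Let $C=A[x/m]_\nu$ be a good contraction of size less than $\eta$. A change of system is handled by (\ref{lem:change}), so it remains to consider the three operations.

\emph{Division.} Let $A'=A[x_1/g]_\nu$. Choose $m_1'\in M(A)$ with the degree of $x_1/g$ and with value in $(0,\delta)$. Then
\[
\nu(m_1)<c\le\nu(gm_1')<\nu(x_1),
\]
where the last inequality holds because $\nu(x_1/g)\ge c>\delta$. The contraction of $(A',x')$ given by $(m_1',m_2,\dots,m_n)$ is obtained from $C$ by dividing $x_1/m_1$ by the monomial $gm_1'/m_1$, which has degree zero. It is good by (\ref{lem:descent}(i)).

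\emph{Root.} Let $A'=A^\tau$. The contraction $A'[x/m]_\nu$ equals $C^\tau$, which is good by (\ref{lem:descent}(iii)).

\emph{Enlargement.} Let $A'$ be the enlargement of $A$ by $x_1$, with system
\[
x'=(x_2,\dots,x_n,t_1,\dots,t_h).
\]
Let $C'$ be the enlargement of $C$ by $x_1/m_1$. It is good by (\ref{lem:descent}(ii)). As $x_1/m_1\in A'$, we have
\[
C'=A'[x_2/m_2,\dots,x_n/m_n]_\nu .
\]
By (\ref{lem:DE}), the $t_i$ belong to a system for $C'$, and $C'$ has the same graded residue field as $A'$. By the last assertion of (\ref{lem:descent}), each $t_i$ has the degree of a unit of $C'$, and hence the degree of a unit $\epsilon_i$ of $A'$. So $C'$ is the contraction of $(A',x')$ given by $(m_2,\dots,m_n,\epsilon_1,\dots,\epsilon_h)$, and it has size less than $\eta$.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of \textup{(\ref{main})}]
Let $S$ be the last chart of the logarithmic sequence. By (\ref{lem:decompose}) there is a path from $\Fr(R)$ to $\Fr(S)$. After a final change of system, we may assume that its last system contains the ordinary parameters of $S$. In the situation of (iii), we first choose those parameters so that some of them, $x_1,\dots,x_h$, define the proper transform of $V(P)$. Let $N$ be the length of the path and $c$ a lower bound, and fix $\delta>0$ with $2^N\delta<c$.

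In case (a), the group $\sum_i\ZZ\nu(u_i)$ is dense, so $\Fr(R)$ is $\delta$-fine.

In case (b), take any prime $\ell$ which is invertible in $R$ and satisfies
\[
\nu(u_1)/\ell<\delta,\qquad \nu(u_1)/\ell\notin\nu(M(S)).
\]
As $\nu(M(S))$ is finitely generated, this excludes only finitely many primes. Put $\tau=u_1^{1/\ell}$. The ring $R^+$ is regular and local, with boundary parameters $\tau,u_2,\dots,u_s$. Replace every frame $A$ of the path by $A^\tau$. By (\ref{lem:root}), these are frames with the same systems. By their definition they are related by the same operations, and the margins remain valid. We obtain a path of length $N$ with the same lower bound $c$, starting from the $\delta$-fine frame $\Fr(R^+)$.

In both cases, (\ref{prop:path}) provides a good contraction $C$ of the last frame. We have $S\subset C$ and $M(S)\subset M(C)$. The frame $B=C_0$ is accessible. Continuing from an accessible model by boundary blow-ups, we write $B=\bigcup_jR_j$ for a sequence of ordinary blow-ups starting from $R^+$. Each center is defined by two parameters of a chart, so it has the required form.

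(i) We have $S_0\subset C_0=B$.

(ii) Suppose that $IS=mS$ for a monomial $m$. Let $f_1,\dots,f_k$ generate $I$, with $f_1$ of least value. Then $\nu(f_1)=\nu(m)$, so $f_1/m$ is a unit of $S$. Hence $f_i/f_1\in S_0\subset B$ and $f_1\in M(C)_0=M(B)$. For large $j$, the ring $R_j$ contains every $f_i/f_1$, and $f_1$ is a unit of $R_j$ times a boundary monomial.

(iii) The elements $y_i=x_i/m_i$, for $1\le i\le h$, belong to a system for $B$ by (\ref{lem:split}). For large $j$ they are therefore among the ordinary parameters of $R_j$. They generate a prime ideal $Q_j$, and $V(Q_j)$ is regular and transversal to the boundary.

Let $P_j\subset R_j$ be the prime ideal of elements of infinite value. Then $Q_j\subset P_j$. Moreover $(R_j)_{P_j}=K^+$, where $K^+=K$ in case (a). From $P\subset(x_1,\dots,x_h)S$ we get $PK=(y_1,\dots,y_h)K$. In case (b), both $\ell$ and $u_1$ are units of $K$, so $K[\tau]$ is \'etale over $K$. In either case $PK^+$ is the maximal ideal of $K^+$. Thus $Q_j$ and $P_j$ have the same localization at $P_j$, and so they are equal.
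\end{proof}

\section{An example}\label{sec:example}

We illustrate the difficulty $(\dagger)$. Let $k$ be a field of characteristic different from $3$, let $R$ be the local ring of $k[u,v,X,Y_1,Y_2]$ at the origin, and let $D=V(uv)$. Put
\[
f=X+Y_1^3+Y_2^3 .
\]
Take the valuation with $\nu(f)=\infty$ which is monomial in $u,\ v,\ Y_1,\ Y_1+Y_2$, with values $4,\ \sqrt2,\ 1.1,\ 2$. Then $\nu(Y_2)=1.1$ and $\nu(X)=4.2$.

Blow up $(X,u^{1/2})$. Up to homogeneous units, $u=z^2$ and $X=zx'$. Next blow up $(x',Y_1,Y_2,z^{1/2})$. Now $u=\sigma^4$, $X=\sigma^3x$ and $Y_i=\sigma y_i$, and
\[
f/\sigma^3=x+y_1^3+y_2^3
\]
is an ordinary parameter. It may be used in a later center.

Suppose that we had removed the stabilizer $\mu_2$ after the first step, by blowing up $(x',z)$ and passing to the coarse space. This replaces $X$ by $X/u$. Let $g$ be a Laurent monomial in $u,v$ with $1\le\nu(g)<1.1$, and imitate the second step by dividing the $Y_i$ by $g$. We get
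\[
f/g^3=(u/g^3)(X/u)+(Y_1/g)^3+(Y_2/g)^3 .
\]
This hypersurface is singular, because $\nu(u/g^3)>0$.

A contraction as in (\ref{lem:change}) uses instead Laurent monomials $g,g'$ in $u,v$ with $\nu(g)-1$ and $\nu(g')-3$ in $(\eta,2\eta)$, for a small $\eta>0$. Then $\nu(g^3/g')>\eta$, and
\[
f/g'=X/g'+(g^3/g')\big((Y_1/g)^3+(Y_2/g)^3\big)
\]
is again an ordinary parameter.

\begin{thebibliography}{ATW24}

\bibitem[AT17]{AT17} D.~Abramovich and M.~Temkin, \emph{Torification of diagonalizable group actions on toroidal schemes}, J. Algebra \textbf{472} (2017), 279--338.

\bibitem[AT26]{AT26} D.~Abramovich and M.~Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

\bibitem[ATW24]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024).

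\bibitem[Ber17]{Ber} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

\bibitem[BR19]{BR} D.~Bergh and D.~Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[CPS26]{CPS} V.~Cossart, O.~Piltant and B.~Schober, \emph{Principalization of ideals using desingularization}, arXiv:2611.36073.

\bibitem[Kar05]{Kar} K.~Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

\bibitem[Mat89]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[McQ20]{McQ} M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

\bibitem[PS26]{PS} A.~Perry and S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

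\bibitem[Que22]{Que} M.~H.~Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups}, Algebr. Geom. \textbf{9} (2022), 311--363.

\bibitem[W{\l}o22]{Wlo} J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\bibitem[Zar40]{Zar} O.~Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. \textbf{41} (1940), 852--896.

\end{thebibliography}

\end{document}
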